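\documentclass[12pt,oneside,leqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Pic}{Pic}
\def\C{{\mathbf C}}\def\Q{{\mathbf Q}}\def\Z{{\mathbf Z}}\def\F{{\mathbf F}}\def\T{{\mathbf T}}
\def\cB{{\mathcal B}}\def\cE{{\mathcal E}}\def\cG{{\mathcal G}}\def\cH{{\mathcal H}}
\def\cM{{\mathcal M}}\def\cN{{\mathcal N}}\def\cP{{\mathcal P}}\def\cQ{{\mathcal Q}}
\def\cR{{\mathcal R}}\def\cV{{\mathcal V}}
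\def\fa{{\mathfrak a}}\def\fc{{\mathfrak c}}\def\fm{{\mathfrak m}}
\newcommand{\mm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[$D_4$ Modular Forms and Prime Discriminants]{On the Determination of $D_4$ Modular Forms\\ by a Single Prime Discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McGlade proved that a level one quaternionic modular form on $\Spin(4,4)$ is determined by its primitive Fourier coefficients. We show that the coefficients of one discriminant $-p$ already determine the form, up to a small exceptional subspace. Here $p$ is any member of a set of density one among the primes $p\equiv3\bmod4$, and this set depends only on the weight $\ell$. The exceptional subspace is zero in odd weight and has dimension at most $\ell/6+1$ in even weight, where it cannot in general be removed. We assume neither cuspidality nor that the form is a Hecke eigenform. As an application, a single prime discriminant detects Pollack's quaternionic Saito-Kurokawa lifts.
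\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $G$ be the split group $\Spin(4,4)$ over $\Q$. A quaternionic modular form on $G$ has scalar Fourier coefficients, and one would like to know how few of them are needed to recover the form. In this paper we show that, apart from an explicit family of lifts, the finitely many coefficients of almost any one prime discriminant are enough.

\subsection{Quaternionic Modular Forms and Cubes}
For $\ell\geq1$, let $M_\ell(1)$ be the space of level one, weight $\ell$ quaternionic modular forms on $G$, as in \cite[Definition 5.1]{McG}. By \cite{Pol1}, each $\varphi\in M_\ell(1)$ has Fourier coefficients $\Lambda_\varphi[B]\in\C$. They are indexed by the non-zero \emph{cubes} $B=[B_1,B_2]\in\mathrm M_2(\Z)^{\oplus2}$ and are invariant under $\SL_2(\Z)^3$. The discriminant of $B$ is that of the binary quadratic form
$$T(B)=\det(xB_1-yB_2).$$
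A cube of non-zero discriminant can carry a non-zero coefficient only if it is positive definite (see Subsection \ref{ss-cubes}). For a prime $p\equiv3\bmod4$, let $\cB_p$ be the set of positive definite cubes of discriminant $-p$. By \cite{Bha}, it consists of $h(-p)^2$ orbits.

\subsection{Prime Discriminants in the Fourier Expansion of $D_4$ Modular Forms}
Zagier \cite{Zag} showed that a level one Siegel modular form of genus $2$ is determined by its primitive coefficients. Saha \cite{Sah} reduced this, for cusp forms, to the coefficients of odd squarefree discriminant. In even weight, J\"a\"asaari, Lester and Saha \cite{JLS} found non-zero coefficients at $X^{1-\varepsilon}$ such discriminants up to $X$. B\"ocherer and Das \cite{BD} treated every genus, and in odd genus the coefficients of prime discriminant suffice for cusp forms \cite{BD,PD}. On $G$, McGlade \cite[Theorem 1.1]{McG} proved that $\varphi\in M_\ell(1)$ is zero if $\Lambda_\varphi$ vanishes on all primitive cubes.

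Each of these determination theorems uses infinitely many discriminants. The obvious obstruction to using only one is the space
$$\cE_\ell=\{\varphi\in M_\ell(1)\colon \Lambda_\varphi\text{ is constant on each set }\cB_p\}.$$
Our main theorem says that for almost every $p$ there is no other obstruction.

\begin{theorem}\label{thm-main}
For each $\ell\geq1$ there is a set $\cP_\ell$, of density one among the primes $p\equiv3\bmod4$, with the following property. If $p\in\cP_\ell$, $\varphi\in M_\ell(1)$, and $\Lambda_\varphi$ is constant on $\cB_p$, then $\varphi\in\cE_\ell$. In particular, if $\ell$ is odd and $\Lambda_\varphi$ vanishes on $\cB_p$ for one $p\in\cP_\ell$, then $\varphi=0$.
\end{theorem}

Thus a form outside $\cE_\ell$ has a non-zero coefficient at $100\%$ of the prime discriminants. The next result describes $\cE_\ell$. We write $J_{k,M}$ for the space of Jacobi forms of weight $k$ and index $M$, and $\theta^*$ for Pollack's lift \cite{Pol2} from Siegel cusp forms of genus $2$, pulled back to $G$.

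\begin{theorem}\label{thm-exceptional}
Let $\ell\geq1$.
\begin{enumerate}
\item[(i)] Every non-zero $\varphi\in M_\ell(1)$, including those in $\cE_\ell$, has a non-zero coefficient on $\cB_p$ for a set of primes $p$ of positive lower density.
\item[(ii)] The space $\cE_\ell$ embeds in $J_{\ell,1}$. So $\cE_\ell=0$ for odd $\ell$, and $\dim\cE_\ell\leq\ell/6+1$ for all $\ell$.
\item[(iii)] If $\ell\geq16$ is even, the cusp forms in $\cE_\ell$ are exactly the forms $\theta^*(F)$ with $F$ a classical cuspidal Saito-Kurokawa lift.
\end{enumerate}
\end{theorem}

Together, the two theorems give the exact number of prime discriminants that are needed.

\begin{corollary}\label{cor-number}
Suppose $M_\ell(1)\neq0$. The least $n$ for which the coefficients on some union $\cB_{p_1}\cup\dots\cup\cB_{p_n}$ determine every element of $M_\ell(1)$ is $\max(1,\dim\cE_\ell)$.
\end{corollary}

Cubes of prime discriminant are projective, so these results also contain \cite[Conjecture 6.14]{McG}.

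We outline the proof of Theorem \ref{thm-main}. The Fourier-Jacobi expansion of \cite{JMNPR,McG} reduces it to a theorem on paramodular forms. Such a form gives Jacobi forms of index $M_0q$, with $M_0$ fixed and $q$ a varying prime. Modulo $2$, the coefficients of discriminant $-p$ of the $q$th form are governed by the Frobenius class of $p$ in a field unramified outside $2M_0q$. Fix the Frobenius element in the maximal extension unramified outside $2M_0$. The events that these coefficients are odd then become independent, and each has probability either $0$ or $\gg1/q$. Since $\sum1/q$ diverges, the Borel--Cantelli lemma applies once we show that probability $0$ does not occur too often. That is the main step.

Several ideas come from earlier work. Multiplying by a theta series, in order to apply Galois representations modulo $2$ in half-integral weight, is due to Ono and Skinner \cite{OS}. Lemma \ref{lem-ideal} is a version of Bella\"iche's \cite[Theorem I]{Bel}. The passage from positive measure to an open coset in Lemma \ref{lem-patch} is modelled on an argument of Larsen and Shalev \cite{LS}, and we combine the levels $M_0q$ in the spirit of Taylor--Wiles patching. The use of prime indices follows \cite{Sah}, and the use of Taylor coefficients follows \cite{Zag,Yam}.

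\begin{remark}
We do not prove density one for the forms in $\cE_\ell$. By Theorem \ref{thm-exceptional}(iii) and \cite{GKZ}, this would imply that level one eigenforms of weight $2\ell-2$, for even $\ell\geq16$, have a non-zero central value after twisting by almost every prime discriminant $-p$. To our knowledge that is open; see \cite{NZ} for the classes $3\bmod8$ and $7\bmod16$. We also do not know whether $\cP_\ell$ can be taken to contain all large primes $p\equiv3\bmod4$.
\end{remark}

\subsection{A Consequence for the Quaternionic Maass Spezialschar}
In \cite[Theorem 1.3]{McG}, which refines \cite[Theorem 1.3]{JMNPR}, the image of $\theta^*$ is cut out by relations among all slice primitive coefficients. The relations in one discriminant suffice.

\begin{theorem}\label{thm-maass}
Let $\ell\geq16$ be even and let $p\in\cP_\ell$. A cusp form $\varphi\in M_\ell(1)$ lies in the image of $\theta^*$ if and only if $\Lambda_\varphi[B]=\Lambda_\varphi[B']$ for all $B,B'\in\cB_p$ with $T(B)=T(B')$.
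\end{theorem}

\subsection{The Structure of the Paper}
Section \ref{sec-alg} contains the algebra that we need. Section \ref{sec-jacobi} attaches Galois representations to Jacobi forms, and Section \ref{sec-para} uses them to prove the analogue of Theorem \ref{thm-main} for paramodular forms. Section \ref{sec-quat} returns to $G$ and proves Theorem \ref{thm-main}, Theorem \ref{thm-exceptional}(i) and (ii), and Corollary \ref{cor-number}. The statements about $\theta^*$ are proved in Section \ref{sec-maass}.

\section{Algebraic Preliminaries}\label{sec-alg}
\subsection{Standard Notation}
We put $e(z)=e^{2\pi iz}$ and write $a_n(f)$ for the coefficient of $e(n\tau)$ in $f$. An element of $\Z_2$ is \emph{odd} if it is a unit, and \emph{even} otherwise. A positive integer $M$ is \emph{admissible} if it is squarefree and prime to $6$. We write $\cG_M$ for the Galois group of the maximal extension of $\Q$ unramified outside $2M\infty$, and $\chi\colon\cG_M\to(\Z/8M)^\times$ for the cyclotomic character. Frobenius elements $\Fr_p$ are arithmetic.

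From now on, a property holds for \emph{almost all} $q$ in a set of primes if $\sum1/q$ converges over the exceptions.

\subsection{Cubes}\label{ss-cubes}
Put
$$B(N,m,n,r)=\left[\mm100N,\mm0{-m}nr\right],\qquad B^*(a,b,c)=\left[\mm a0b1,\mm0{-1}c0\right].$$
The associated forms $T(B)$ are $[N,-r,mn]$ and $[a,-b,c]$. The positive definite cubes of \cite[Definition 5.2]{McG} are those in the connected component of $B(1,1,1,0)$ in the set of real cubes of negative discriminant. Equivalently, $B_1$ and $B_2$ span a plane on which $\det$ is positive definite, with the same orientation as for $B(1,1,1,0)$. So a cube $B(N,m,n,r)$ of negative discriminant is positive definite exactly when $N,m,n>0$, and $B^*(a,b,c)$ is positive definite whenever $[a,b,c]$ is.

\begin{lemma}\label{lem-cube}
Let $B=[B_1,B_2]$, where $B_1$ is a primitive matrix and $T(B)=[N,b,c]$ with $N\geq1$. Then $B$ is equivalent to some $B(N,m,n,r)$ with $r\equiv-b\bmod2N$.
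\end{lemma}
\begin{proof}
Row and column operations, which preserve $T(B)$, bring $B_1$ to $\mathrm{diag}(1,N)$. Now subtract a multiple of $B_1$ from $B_2$.
\end{proof}
The matrix $B_1$ is automatically primitive when $B$ has squarefree discriminant.

\subsection{Trace Algebras in Characteristic Two}
\begin{definition}
A \emph{trace algebra} for a profinite group $\cG$ consists of a finite commutative $\F_2$-algebra $A$, a finite associative $A$-algebra $R$, an $A$-linear map $t\colon R\to A$ with $t(1)=0$, and continuous homomorphisms $\cG\to R^\times$ and $d\colon\cG\to A^\times$. We require that $t(\cG)\cup d(\cG)$ generate $A$, and that
\begin{equation}\label{eq-CH}
y^2=t(y)y+d(y),\qquad xx'+x'x=t(x)x'+t(x')x+t(xx')+t(x)t(x')
\end{equation}
for $y\in\cG$ and $x,x'\in R$. We write $C$ for the subring of $A$ generated by the elements $t(y)^2$ and $d(y)$, $y\in\cG$.
\end{definition}
Elements of $\cG$ and $A$ are denoted by the same letters as their images in $R$. The identities \eqref{eq-CH} are the Cayley--Hamilton identity and its polarization, modulo $2$. The ring $C$ contains the square of every element of $A$. For $y\in\cG$ put $u_y=t(y)d(y)^{-1}y$, so that $t(u_y)=t(y)^2/d(y)\in C$. Since $y^{-1}=(t(y)+y)/d(y)$, we have
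\begin{equation}\label{eq-conj}
yxy^{-1}+y^{-1}xy=u_yx+xu_y\in t(u_y)x+t(x)u_y+A\qquad(x\in R).
\end{equation}

\begin{lemma}\label{lem-inertia}
Let $\cN$ be a normal subgroup of $\cG$, and let $S\subseteq R$ be the $\F_2$-span of $d(\cG)\cN$. Suppose that $\iota\in\cN$, $\sigma\in\cG$ and $w\in A$ satisfy $t(\iota)=0$ and $\sigma\iota\sigma^{-1}=w\iota$ in $R$. Then $(1+w)C\cN\subseteq S$.
\end{lemma}
\begin{proof}
The set $S$ is a ring, and it is stable under conjugation by $\cG$. Consider the $c\in A$ such that $cx\in S+A$ for all $x\in S$ of trace zero. They form a ring, because scalars have trace zero. This ring contains $d(\cG)$, and it contains each $t(u_y)$ by \eqref{eq-conj}. So for $c\in C$ there is $a\in A$ with $c\iota+a\in S$. Adding the conjugate of this element by $\sigma$ gives $(1+w)c\iota\in S$. Now multiply by $\cN$.
\end{proof}

\begin{lemma}\label{lem-squares}
Let $\cH$ be an open normal subgroup of $\cG$ with coset representatives $y_1,\dots,y_j$, and put $\Pi=t(y_1)\cdots t(y_j)$. Let $\cG^2\cH$ be the subgroup generated by $\cH$ and all squares. Then $\Pi^{2j}\cG^2\cH$ lies in the $C$-span $S$ of $\cH$.
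\end{lemma}
\begin{proof}
Again $S$ is a ring that is stable under conjugation. Let $h\in\cH$ and $y\in\cG$. By \eqref{eq-conj} with $x=h$, there is $a\in A$ with $t(h)u_y+a\in S$. Squaring, and using $a^2\in C$, gives $t(h)^2t(y)^2y^2\in S$. Taking for $h$ the representative of the trivial coset, we get $\Pi^2y_i^2\in S$ for all $i$. Every element of $\cG^2\cH$ is a product of at most $j$ of the $y_i^2$ and an element of $\cH$.
\end{proof}

\subsection{Families of Trace Algebras}
\begin{lemma}\label{lem-patch}
Let $\pi\colon\Phi\to\Psi$ be a continuous surjection of topologically finitely generated profinite groups. For each $q$ in a set of primes $\cQ$, let $(A_q,R_q)$ be a trace algebra for $\Phi$, with subring $C_q$, and let $E_q\subseteq R_q$ be a $C_q$-submodule. Assume that all residue fields of all the $A_q$ embed in one finite field $\F$.
\begin{enumerate}
\item[(i)] The set $t(\Phi)$ lies in a Noetherian subring $A_\infty$ of $\prod_qA_q$.
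\item[(ii)] Let $X\subseteq\Psi$ have positive Haar measure. Suppose that for each $x\in X$, the fibre $\pi^{-1}(x)$ maps into $E_q$ for almost all $q$. Then there are $x\in X$ and an open normal subgroup $\cH\leq\Psi$ such that $\pi^{-1}(x\cH)$ maps into $E_q$ for almost all $q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\gamma_1,\dots,\gamma_n$ generate $\Phi$. For $I\subseteq\{1,\dots,n\}$, let $\gamma_I$ be the product of the $\gamma_i$, $i\in I$, in increasing order. Let $A_\infty\subseteq\prod A_q$ be the closed subring generated by the $t(\gamma_I)$ and $d(\gamma_i)^{\pm1}$. For each generator $a$, the element $a^{|\F|}-a$ is nilpotent in every $A_q$. So $A_\infty$ is a quotient of a finite product of power series rings, in finitely many variables, over finite fields. It is therefore Noetherian, and finite over its subring of squares $C_\infty$, which is also Noetherian. By \eqref{eq-CH}, the $A_\infty$-span $R_\infty\subseteq\prod R_q$ of the $\gamma_I$ is a ring containing the $\gamma_i^{\pm1}$. It is compact, so it contains the image of $\Phi$. Applying $t$ proves (i).

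For (ii), let $E$ be the $C_\infty$-module of elements of $R_\infty$ whose $q$th component lies in $E_q$ for almost all $q$. It contains the image of $\pi^{-1}(X)$. Since $E$ is finitely generated, all of $E$ maps into $E_q$ for almost all $q$. So it suffices to find $x$ and $\cH$ such that $\pi^{-1}(x\cH)$ maps into $E$.

Take a primary decomposition $E=\bigcap E^{(i)}$ in $R_\infty$, where $E^{(i)}$ is $\mathfrak p_i$-primary and contains $\mathfrak p_i^sR_\infty$. The ring $D=\prod_i(C_\infty/\mathfrak p_i^s)_{\mathfrak p_i}$ is Artinian, and $R_\infty/E$ injects into $(R_\infty/E)\otimes D$. Hence $E$ is the preimage of the $D$-span of its image in the finite length module $R_\infty\otimes_{C_\infty}D$.

Choose $X'\subseteq X$ of positive measure such that the $D$-span $V$ of $\pi^{-1}(X')$ in this module has minimal length. The measure of $X'\cap hX'$ is continuous in $h$, so it is positive for all $h$ in some open normal subgroup $\cH$. Let $\gamma\in\pi^{-1}(\cH)$. By minimality, $\pi^{-1}(X'\cap\pi(\gamma)X')$ spans $V$. Thus $V\subseteq\gamma V$, and comparing lengths gives $\gamma V=V$. So for any $x\in X'$, the set $\pi^{-1}(\cH x)$ maps into $V$, and hence into $E$.
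\end{proof}

\section{Preliminaries on Jacobi Forms}\label{sec-jacobi}
We use \cite{EZ} for the basic theory. In particular $J_{1,M}=0$, and $J_{k,M}$ has a basis of forms with rational coefficients. Fix $k\geq2$ and $\epsilon\in\{3,7\}$. Except in Lemma \ref{lem-taylor}, $M$ is admissible.

\subsection{Passage to Integral Weight}
Let $\phi=\sum c(n,r)e(n\tau+rz)\in J_{k,M}$. For $\Delta\equiv3\bmod4$ and $\mu\in\Z/M$, put $c_\phi(\Delta,\mu)=c(n,r)$, where $4Mn-r^2=\Delta$ and $r\equiv\mu\bmod M$. This does not depend on the choice of $(n,r)$. We set $c_\phi(\Delta,\mu)=0$ if $\Delta\not\equiv-\mu^2\bmod M$. With $\theta(\tau)=\sum_{n\in\Z}e(n^2\tau)$, define
$$f_\mu(\tau)=\theta(8M\tau)\sum_{\Delta\equiv\epsilon\bmod8}c_\phi(\Delta,\mu)e(\Delta\tau).$$
The series $\theta$ is invertible over $\Z$ and congruent to $1$ modulo $2$. So the first factor affects neither $2$-integrality nor reduction modulo $2$.

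\begin{lemma}\label{lem-weil}
\leavevmode
\begin{enumerate}
\item[(i)] The vector $(f_\mu(\tau/4M))_\mu$ is a modular form of weight $k$ on $\Gamma(32)$, whose type is a Weil representation $\omega_M$ of $\SL_2(\Z/M)$ on functions on $\Z/M$.
\item[(ii)] Each $f_\mu$ lies in $M_k(\Gamma_0(128M^2)\cap\Gamma_1(32M))$. The diamond operators act by $\langle u\rangle f_\mu=\pm f_{\mu/u}$, and the sign is $(\frac uM)$ if $u\equiv1\bmod32$.
\item[(iii)] If $M=M'Q$ and $\mu'\in\Z/M'$, then $\sum_{\mu\equiv\mu'\bmod M'}f_\mu$ is modular on $\Gamma_1(128M'^2)\cap\Gamma_0(Q)$ with character $(\frac\cdot Q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The theta components of $\phi$ have weight $k-\frac12$ and transform by the dual Weil representation of $\Z/2M=\Z/2\oplus\Z/M$ \cite[\S5]{EZ}. This is a tensor product whose second factor we call $\omega_M$. On $\Gamma(4)$ the first factor contributes only the theta multiplier. So the components with odd $r$, multiplied by $\theta(2\tau)$, have weight $k$ and type $\omega_M$ on $\Gamma(8)$. We select $\Delta\equiv\epsilon\bmod8$ by taking a linear combination with the translate by $M/2$. Conjugation by this translation maps $\Gamma(32)$ into $\Gamma(8)$ and is trivial modulo $M$. This proves (i).

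Parts (ii) and (iii) follow on rescaling $\tau$, from the standard formulas for Weil representations. Diagonal matrices permute the components up to a quadratic character, and they commute with our selection because $u^2\equiv1\bmod8$. The sum of the components over $\Z/Q$ transforms by $(\frac\cdot Q)$ under lower triangular matrices modulo $Q$.
\end{proof}

\subsection{Galois Representations}
Assume that $\phi$ has rational coefficients. Let $\cV$ be the $\Q_2$-space generated by the $f_\mu$ with $\mu\in(\Z/M)^\times$ under the operators $T_p$ and $\langle p\rangle$, $p\nmid2M$. Let $\T\subseteq\mathrm{End}(\cV)$ be the $\Z_2$-algebra generated by these operators. Call $f\in\cV$ \emph{integral} if its coefficients lie in $\Z_2$, and \emph{even} if they lie in $2\Z_2$. Elements of $\cV$ have bounded denominators, and $\T$ preserves the integral ones. We say that $\phi$ is \emph{$\epsilon$-integral} if $f_\mu$ is integral for all $\mu\in(\Z/M)^\times$.

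The algebra $\T\otimes\Q_2$ is a product of fields. Deligne's representations, together with sums of two characters for Eisenstein series, give
$$\rho\colon\cG_M\to\GL_2(\T\otimes\Q_2).$$
Its trace $t$ and determinant $d$ satisfy $t(\Fr_p)=T_p$ and $d(\Fr_p)=p^{k-1}\langle p\rangle$, so they take values in $\T$. The formula for the coefficients of $T_pf$, Lemma \ref{lem-weil}(ii), and Chebotarev's theorem show that $t(x_1)\cdots t(x_s)d(y)f_\mu$ is supported on the $n$ for which
\begin{equation}\label{eq-support}
n\chi(x_1\cdots x_sy^2)\text{ is }\epsilon\text{ modulo }8\text{ and }-\mu^2\text{ modulo }M.
\end{equation}

\begin{lemma}\label{lem-ideal}
Let $f\in\cV$ be integral and supported on $n\equiv3\bmod4$. If $a_1(d(y)t(x)f)$ is even for all $x,y\in\cG_M$, then $f$ is even.
\end{lemma}
\begin{proof}
We have $t(x)t(y)=t(xy)+d(y)t(xy^{-1})$. So the elements $d(y)t(x)$ span an ideal $I$ of $\T$, and $a_1(Tf)$ is even for $T\in I$. An integer $n$ in the support of $f$ is prime to $2M$ and is not a square, so some prime $p$ divides it to an odd power. By the Hecke recursion, $T_p$ divides $T_n$ in $\T$. Thus $T_n\in I$, and $a_n(f)=a_1(T_nf)$ is even.
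\end{proof}

For a prime $q\mid M$, choose a Frobenius lift $\sigma_q$ and a lift $\iota_q$ of a generator of tame inertia, both in the same decomposition group.

\begin{lemma}\label{lem-local}
The representation $\rho$ is tame at $q$, and $t(\iota_q)=0$. There is $W_q\in\T$ which acts on the $f_\mu$ by changing the sign of $\mu$ modulo $q$ only, and
$$\rho(\sigma_q\iota_q\sigma_q^{-1})=W_q\,\rho(\iota_q).$$
\end{lemma}
\begin{proof}
The group $\SL_2(\F_q)$ has four irreducible representations of dimension $(q\pm1)/2$, which we call \emph{small}. They are permuted by $\GL_2(\F_q)$, and a Weil representation is the sum of two of them. Regard $f_\mu(\tau/4M)$ as an automorphic form on $\GL_2$ of principal level $32M$. By Lemma \ref{lem-weil}(i), this form and all its Hecke translates generate sums of small representations.

Let $\pi$ be the automorphic representation attached to an eigensystem of $\T$; in the Eisenstein case, take the corresponding induced representation. The vectors of $\pi_q$ fixed by the principal congruence subgroup of level $q$ then contain a small representation. An irreducible representation of $\GL_2(\F_q)$ contains a small one only in two cases. Either it is a principal series attached to characters $\chi_1,\chi_2$ with $\chi_1/\chi_2$ of order two, or it is cuspidal and attached to a character $\xi$ of $\F_{q^2}^\times$ with $\xi^q/\xi$ of order two. By local-global compatibility \cite{Car}, inertia at $q$ acts through two tame characters whose ratio has order two. So $t(\iota_q)=0$.

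It follows that $\rho(\iota_q)^2=-d(\iota_q)$. The tame relation $\rho(\sigma_q\iota_q\sigma_q^{-1})=\rho(\iota_q)^q$ gives the formula, with $W_q=(-d(\iota_q))^{(q-1)/2}$. Here $d(\iota_q)=\langle u\rangle$, where $u$ is a primitive root modulo $q$ and $u\equiv1\bmod32M/q$. So $W_q$ acts as stated, by Lemma \ref{lem-weil}(ii).
\end{proof}

\begin{lemma}\label{lem-rank}
Let $M=M_0q$ with $q$ prime, and let $\mu_0\in(\Z/M_0)^\times$. Let $f$ be the sum of the $f_\mu$ for which $\mu\equiv\mu_0\bmod M_0$ and $\mu$ is a non-zero square modulo $q$. Put $\T_f=\T/\mathrm{Ann}(f)$. Then $d(\iota_q)^2=1$ in $\T_f$, and $\T_f$ has $\Z_2$-rank $O_{k,M_0}(q)$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem-weil}(ii), $d(\iota_q)^2$ fixes $f$. After rescaling $\tau$, the Hecke translates of $f$ therefore lie in the small isotypic components of $M_k(\Gamma(32M_0q))$ and are fixed by the squares in the diagonal torus of $\SL_2(\F_q)$. The squares have three orbits on $\F_q$, so they fix a subspace of dimension at most $3$ in each small representation. The multiplicity of a small representation is the dimension of a space of vector valued forms, of rank less than $q$ and with finite monodromy, on the fixed group $\Gamma(32M_0)$. By Riemann--Roch this is $O_{k,M_0}(q)$.
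\end{proof}

\subsection{Coefficients at Primes}
\begin{proposition}\label{prop-primes}
Let $\phi\in J_{k,M}$ be non-zero, with complex coefficients.
\begin{enumerate}
\item[(i)] The primes $p\equiv\epsilon\bmod8$ for which some $c_\phi(p,\mu)$ is non-zero have positive lower density.
\item[(ii)] If $\phi$ has rational coefficients and $c_\phi(p,\mu)\in\Z_2$ for all $\mu$ and all primes $p\nmid M$ with $p\equiv\epsilon\bmod8$, then $\phi$ is $\epsilon$-integral.
\end{enumerate}
\end{proposition}
\begin{proof}
Applying a suitable $\Q$-linear map $\C\to\Q$ to the coefficients, we may assume that $\phi$ is rational.

We first show that $f_\mu\neq0$ for some unit $\mu$. The complex forms for which all these $f_\mu$ vanish form a subspace stable under the Hecke operators prime to $2M$. If this subspace is non-zero, it contains an eigenform. Since $M$ is squarefree, \cite{SZ} shows that the eigenform is a multiple of $E_{k,1}|V_M$, or of $\phi'|V_{M/M'}$ with $\phi'$ a cuspidal newform of index $M'\mid M$. In the second case $\phi'$ corresponds to a newform $g$ of weight $2k-2$, level $M'$ and root number $-1$. These operators $V$ do not change $c(\Delta,\mu)$ when $\mu$ is a unit modulo $M$.

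Consider the fundamental discriminants $-\Delta<0$ which are unit squares modulo $M$ and satisfy $\Delta\equiv\epsilon\bmod8$. The coefficients of $E_{k,1}$ at these discriminants are non-zero. By \cite[\S II.4, Corollary 1]{GKZ}, if $\mu^2\equiv-\Delta$ then $|c_{\phi'}(\Delta,\mu)|^2$ is a non-zero multiple of the central value of $g$ twisted by $-\Delta$. These twists have root number $+1$ and are specified by finitely many local conditions. So one of them has a non-zero central value, by \cite[Theorem B]{FH}. Hence the subspace is zero.

Now scale $\phi$ so that the $f_\mu$, for units $\mu$, are integral and not all even. By Lemmas \ref{lem-ideal} and \ref{lem-weil}(ii), the set of $x\in\cG_M$ for which some $a_1(t(x)f_\mu)$ is odd is non-empty. This set is open and stable under conjugation. If it contains $\Fr_p$, then $p\equiv\epsilon\bmod8$ and some $c_\phi(p,\mu)$ is odd. Chebotarev's theorem gives (i). We have also shown that the least valuation of a coefficient of these $f_\mu$ is attained at a prime, which gives (ii).
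\end{proof}

\begin{lemma}\label{lem-taylor}
Let $\phi=\sum c(n,r)e(n\tau+rz)$ be a non-zero Jacobi form of positive weight and any index $M\geq0$. Then for infinitely many primes $n$, some $c(n,r)$ is non-zero.
\end{lemma}
\begin{proof}
The first non-zero Taylor coefficient of $\phi$ in $z$ is a level one modular form of positive weight, with coefficients proportional to $\sum_rr^\nu c(n,r)$. Write it as a combination of eigenforms. The traces of their Galois representations are linearly independent. By Chebotarev's theorem, its coefficients cannot vanish at all large primes.
\end{proof}

\subsection{Discriminants with Prescribed Prime Factors}
\begin{proposition}\label{prop-ramified}
Let $\phi\in J_{k,M}$ be $\epsilon$-integral, let $M=M'Q$, and let $\Sigma\subseteq(\Z/M')^\times$. For $\Delta\equiv\epsilon\bmod8$, put
$$\beta(\Delta)=\sum_{\mu\in\Z/M,\ (\mu\bmod M')\in\Sigma}c_\phi(\Delta,\mu).$$
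If $\beta(\Delta)$ is odd for some $\Delta$ prime to $Q$, then it is odd for some $\Delta$ with $Q\mid\Delta$ and $\gcd(Q,\Delta/Q)=1$.
\end{proposition}
\begin{proof}
Below, $q$ runs over the primes dividing $Q$. Let $g=\theta(8M\tau)\sum\beta(\Delta)e(\Delta\tau)$. A superscript $\circ$ denotes deletion of the terms whose exponent is not prime to $Q$. Then
$$g^\circ=\prod_q(1+W_q)f,$$
where $f\in\cV$ is the sum of the $f_\mu$ with $(\mu\bmod M')\in\Sigma$ and $(\mu\bmod q)\in\{1,\dots,(q-1)/2\}$ for all $q$. The form $f$ is integral. Lemma \ref{lem-local} and the polarized Cayley--Hamilton identity give
\begin{equation}\label{eq-W}
(1+W_q)\rho(\sigma_q\iota_q)=t(\sigma_q)\rho(\iota_q)+t(\sigma_q\iota_q).
\end{equation}
Put $\vartheta_q=t(\sigma_q)+t(\sigma_q\iota_q)\in\T$. Taking traces in \eqref{eq-W}, both before and after multiplying by $\rho(\iota_q)^{-1}$, we find that $(1+W_q)\vartheta_q=2\vartheta_q$.

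Decompose $g$ into eigenforms for the operators prime to $2M$. By Lemma \ref{lem-weil}(iii), $q$ exactly divides both the level and the conductor of the character. So each component is new at $q$, and is an eigenform of $U_q$, with eigenvalue $\alpha$ say. By \cite{Car}, or directly for Eisenstein series, its Galois representation at $q$ is the sum of an unramified character sending $\sigma_q$ to $\alpha$ and a character sending $\iota_q$ to $-1$. Thus $\alpha$ is the eigenvalue of $\vartheta_q/2$, and it is a root of $X^2-t(\sigma_q)X+d(\sigma_q)$. Hence, for integers $e_q\geq0$, the form
$$\Big(\prod_qU_q^{e_q}g\Big)^\circ=\prod_q(\vartheta_q/2)^{e_q}(1+W_q)f$$
lies in the $\T$-span of the forms of this shape with all $e_q\leq1$. Those are integral, since $(\vartheta_q/2)(1+W_q)=\vartheta_q$. So all coefficients of $g$ lie in $\Z_2$, we have $a_\Delta(g)\equiv\beta(\Delta)\bmod2$, and
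$$(U_Qg)^\circ=\prod_q\big(t(\sigma_q)+t(\sigma_q\iota_q)\big)f.$$

Suppose that this form is even, and expand the product. The class $\chi(\iota_q)$ is a non-square modulo $q$ and is trivial modulo the other primes. By \eqref{eq-support}, the terms of the expansion have disjoint supports, so each of them is even. Now multiply together the identities \eqref{eq-W}, multiply the result by an arbitrary element of $\rho(\cG_M)$, and take traces. For every $x\in\cG_M$, this expresses $t(x)g^\circ$ as a $\T$-linear combination of those terms. By Lemma \ref{lem-ideal}, $g^\circ$ is even, contrary to the hypothesis. So $(U_Qg)^\circ$ has an odd coefficient.
\end{proof}

\section{A Single Discriminant Theorem for Paramodular Forms}\label{sec-para}
\subsection{Fourier Coefficients and Class Groups}
Let $K(N)$ be the paramodular group of level $N$. A form $F\in M_k(K(N))$ has an expansion
$$F=\sum a(m,r,n)e(n\tau+rz+Nm\omega)=\sum_{m\geq0}\phi_m(\tau,z)e(Nm\omega),\qquad\phi_m\in J_{k,Nm}.$$
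The paramodular involution shows that fixing $n$ instead of $m$ also gives Jacobi forms. The space $M_k(K(N))$ has a basis of forms with integer coefficients \cite{Shi}.

Assume now that $N$ is admissible. Let $\Delta\equiv3\bmod4$ be positive, and let $\nu\in(\Z/N)^\times$ satisfy $\nu^2\equiv-\Delta$. Write $\Pic(-\Delta)$ for the class group of the order of discriminant $-\Delta$. Consider the primitive positive forms $[Nm,r,n]$ of discriminant $-\Delta$ with $r\equiv\nu\bmod N$. By \cite[\S I.1]{GKZ}, sending such a form to the ideal $\fm=\big(m,\frac{r+\sqrt{-\Delta}}2\big)$ gives a bijection from their $\Gamma_0(N)$-classes to $\Pic(-\Delta)$. So the numbers $a(m,r,n)$ define a function $a_{\Delta,\nu}$ on $\Pic(-\Delta)$. Put
$$b_{\Delta,\nu}(\fa)=a_{\Delta,\nu}(\fa)-a_{\Delta,\nu}(1),\qquad\psi_m=\phi_m-\phi_1|V_m\in J_{k,Nm}.$$
If $Nm$ is admissible and no square of a prime factor of $m$ divides $\Delta$, then $\gcd(m,r,n)=1$, and therefore
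\begin{equation}\label{eq-psi}
c_{\psi_m}(\Delta,r)=a(m,r,n)-a(1,r,mn)=b_{\Delta,\nu}(\fm).
\end{equation}
Changing the sign of $r$ modulo a prime $q\mid m$ conjugates the factor of $\fm$ above $q$.

Let $\cP(N)$ be the set of primes $p\equiv3\bmod4$ for which $-p$ is a unit square modulo $N$. We say that $F$ is \emph{flat} at $p\in\cP(N)$ if all the functions $b_{p,\nu}$ vanish.

\begin{theorem}\label{thm-para}
Let $k\geq1$ and let $N$ be admissible. There is a subset $\cP_k(N)$ of density one in $\cP(N)$ such that every $F\in M_k(K(N))$ which is flat at one prime of $\cP_k(N)$ is flat at every prime of $\cP(N)$.
\end{theorem}

The case $k=1$ is trivial. For $k\geq2$ we deduce the theorem from a statement modulo $2$. Let $\cP(N)_\epsilon$ be the set of $p\in\cP(N)$ with $p\equiv\epsilon\bmod8$.

\begin{proposition}\label{prop-mod2}
Let $F\in M_k(K(N))$ have rational coefficients. Suppose that the functions $b_{p,\nu}$, $p\in\cP(N)_\epsilon$, take values in $\Z_2$, and that one of these values is odd. Then for a set of primes $p$ of density one in $\cP(N)_\epsilon$, some $b_{p,\nu}$ takes an odd value.
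\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm-para} assuming Proposition \ref{prop-mod2}]
We treat each $\epsilon$ separately. The families $(b_{p,\nu})_{p\in\cP(N)_\epsilon,\,\nu}$ that come from rational forms make up a finite dimensional $\Q$-space. The integer valued families form a lattice $\mathcal L$ of full rank in it. Apply Proposition \ref{prop-mod2} to a representative of each of the finitely many non-zero classes in $\mathcal L/2\mathcal L$. For a density one set of $p\in\cP(N)_\epsilon$, we find that restriction to the discriminant $-p$ is injective modulo $2$. It is then injective on $\mathcal L\otimes\C$.

So if $F$ is flat at such a prime, it is flat at every prime of $\cP(N)_\epsilon$. By \eqref{eq-psi} and Proposition \ref{prop-primes}(i), $\psi_m=0$ for every prime $m\nmid6N$. Every ideal class contains an ideal of prime norm $m\nmid6N$. So $F$ is flat at every prime of $\cP(N)$, by \eqref{eq-psi}.
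\end{proof}

\subsection{The Proof of Proposition \ref{prop-mod2}}
Choose $p_0\in\cP(N)_\epsilon$ and $\nu_0$ such that $b_{p_0,\nu_0}$ takes an odd value. By genus theory $\Pic(-p_0)$ has odd order, so there is a class $\fc$ with $b_{p_0,\nu_0}(\fc^2)$ odd. Choose an ideal $\fm\in\fc$ of prime norm $m\nmid6Np_0$. Put $M_0=Nm$, and let $\mu_0\in(\Z/M_0)^\times$ be the residue of $r$ determined by $\nu_0$ and $\fm$. Define
$$\Omega=\{x\in\cG_{M_0}\colon\chi(x)\equiv\epsilon\bmod8\text{ and }-\chi(x)\text{ is a square modulo }M_0\}.$$
We use the same letter for the corresponding subsets of other Galois groups. There are infinitely many choices of $m$, and the conditions $(\frac{-p}m)=1$ are independent. So it suffices to prove the conclusion for a set of density one among the primes with $\Fr_p\in\Omega$.

Let $\cQ$ be the set of primes $q\equiv3\bmod4$ with $q\nmid3M_0$. For $q\in\cQ$, the form $\psi_{mq}\in J_{k,M_0q}$ is $\epsilon$-integral, by \eqref{eq-psi} and Proposition \ref{prop-primes}(ii). Let $f^{(q)}$ be the form attached to $\psi_{mq}$ and $\mu_0$ in Lemma \ref{lem-rank}, and write $\T_q=\T_{f^{(q)}}$. Let $\cR_q\subseteq\mathrm M_2(\T_q\otimes\Q_2)$ be the $\T_q$-span of $\rho(\cG_{M_0q})$. It is a free $\Z_2$-module of rank $O(q)$, and $(\T_q/2,\cR_q/2)$ is a trace algebra for $\cG_{M_0q}$. Put
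$$Y_q=\{x\in\cG_{M_0q}\colon a_1(d(y)t(x)f^{(q)})\text{ is odd for some }y\in\cG_{M_0q}\}.$$
This set is open, closed, and stable under conjugation. If $p\nmid2M_0q$ and $\Fr_p\in Y_q$, then some $c_{\psi_{mq}}(p,\mu)$ is odd, so some $b_{p,\nu}$ takes an odd value.

We will show that the preimages of the $Y_q$ in $\Gal(\overline\Q/\Q)$ cover $\Omega$ up to a null set. Chebotarev's theorem, applied to finite unions of the $Y_q$, then completes the proof.

\medskip\noindent\emph{Step 1: The Borel--Cantelli lemma.}
Let $\cN_q$ be the kernel of $\cG_{M_0q}\to\cG_{M_0}$. Choose $n_1,\dots,n_s\in\cN_q$, with $s=O(q)$, which span the same subspace of $\cR_q/2$ as $\cN_q$. The complement of $Y_q$ is the preimage of a subspace of $\cR_q/2$. So if a coset $x\cN_q$ meets $Y_q$, then for every $x'\in x\cN_q$ some $x'n_i$ lies in $Y_q$. In that case $Y_q$ fills a proportion at least $1/s\gg1/q$ of the coset.

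The fields with Galois groups $\cG_{M_0q}$ are linearly disjoint over the field with group $\cG_{M_0}$, because the intersection of one of them with the compositum of the others is unramified outside $2M_0\infty$. So on each fibre of $\Gal(\overline\Q/\Q)\to\cG_{M_0}$, the events $Y_q$ are independent. Define the Borel set
$$X_0=\{x\in\Omega\subseteq\cG_{M_0}\colon\text{the fibre }x\cN_q\text{ misses }Y_q\text{ for almost all }q\in\cQ\}.$$
By the second Borel--Cantelli lemma, the $Y_q$ cover the fibre over any $x\in\Omega\setminus X_0$ up to a null set. It remains to prove that $X_0$ is null. Suppose that it has positive measure.

\medskip\noindent\emph{Step 2: Vanishing on a coset.}
Let $g_q$ be the reduction of $(1+W_q)f^{(q)}$ modulo $2$. Since $-1$ is not a square modulo $q$, we have
\begin{equation}\label{eq-gq}
a_\Delta(g_q)\equiv\sum_{\mu\in(\Z/M_0q)^\times,\ \mu\equiv\mu_0\bmod M_0}c_{\psi_{mq}}(\Delta,\mu)\pmod2\qquad(\Delta\equiv\epsilon\bmod8).
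\end{equation}
Put $A_q=\T_q/\mathrm{Ann}(g_q)$ and $R_q=\cR_q\otimes_{\T_q}A_q$. This is again a trace algebra. Let $C_q$ be its subring $C$, and define the $C_q$-module
$$E_q=\{z\in R_q\colon a_1(c\,t(z)g_q)=0\text{ for all }c\in C_q\}.$$
We make two observations.
\begin{enumerate}
\item[(A)] If $x\cN_q$ misses $Y_q$, then $x\cN_q$ maps into $E_q$.
\item[(B)] Let $\cH\supseteq\cN_q$ be an open normal subgroup of $\cG_{M_0q}$, and suppose that $x\cH$ maps into $E_q$ for some $x\in\Omega$. Then for all coset representatives $y_1,\dots,y_j$ of $\cH$, the element $\Pi=\prod t(y_i)$ satisfies $\Pi^{2j}=0$ in $A_q$.
\end{enumerate}
For (A), the functional $z\mapsto a_1(t(xz)f^{(q)})\bmod2$ on $\cR_q/2$ vanishes on $d(\cG_{M_0q})\cN_q$. By Lemmas \ref{lem-inertia} and \ref{lem-local}, it vanishes on $(1+W_q)C\cN_q$, as required.

For (B), put $\cG=\cG_{M_0q}$. The group $\cG/\cG^2\cH$ has exponent at most $2$ and is unramified outside $2M_0\infty$, so it is a quotient of $(\Z/8M_0)^\times$ modulo squares. Hence $\Omega\subseteq x\cG^2\cH$. By Lemma \ref{lem-squares},
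$$a_1\big(d(y)t(x')\Pi^{2j}g_q\big)=0$$
for all $y\in\cG$ and $x'\in\Omega$. The same holds for $x'\notin\Omega$, by \eqref{eq-support}. Lemma \ref{lem-ideal} now gives $\Pi^{2j}g_q=0$.

\medskip\noindent\emph{Step 3: Bounded generation.}
Since $X_0$ is non-empty, we may remove from $\cQ$ a set with convergent reciprocal sum, and assume that for each $q\in\cQ$ some fibre over $\Omega$ misses $Y_q$. Let $\bar\rho\colon\cG_{M_0q}\to\GL_2(\overline\F_2)$ be the semisimple representation attached to a maximal ideal of $A_q$. Apply (A), and then (B) with $\cH=\cN_q\cdot\ker(\cG_{M_0q}\to R_q^\times)$. It follows that the trace of $\bar\rho$ vanishes identically on some coset of $\cH$. So $\bar\rho(\cN_q)$ does not span $\mathrm M_2(\overline\F_2)$. By the theorems of Burnside and Clifford, $\bar\rho|_{\cN_q}$ is a sum of two characters. On the other hand, $\bar\rho(\iota_q)^4=d(\iota_q)^2=1$ by Lemmas \ref{lem-local} and \ref{lem-rank}. Therefore $\bar\rho(\iota_q)=1$.

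Thus $\bar\rho$ is unramified at $q$ and tame at the primes dividing $M_0$, so its conductor away from $2$ divides $M_0^2$. There are only finitely many such semisimple representations. For reducible ones this is class field theory. An irreducible one arises from a newform of weight $2$ or $4$ and level dividing $M_0^2$, by Serre's modularity conjecture, proved in \cite{KW,Kis}.

Consequently the residue fields of all the $A_q$ embed in one finite field. Moreover, there is a finite Galois extension $L/\Q$, containing the $8M_0$th roots of unity and unramified outside $2M_0\infty$, over which all the $\bar\rho$ become trivial. If $y\in\cG_{M_0q}$ fixes $L$, then $t(y)$ and $d(y)+1$ are nilpotent in $A_q$. So $(y+1)^2=t(y)y+d(y)+1$ is nilpotent in $R_q$, and both $y\in R_q^\times$ and $d(y)$ have $2$-power order.

Let $\Psi$ be the Galois group over $\Q$ of the maximal pro-$2$ extension of $L$ unramified outside $2M_0\infty$. Define $\Psi_q$ in the same way, with $2M_0q\infty$. We have shown that $(A_q,R_q)$ is a trace algebra for $\Psi_q$. At most $[L:\Q]$ places of $L$ lie above $q$. So by Kummer theory and the Burnside basis theorem, the number of generators of $\Psi_q$ is bounded independently of $q$. We may take as generators lifts of a fixed finite generating set of $\Psi$, together with a fixed number of elements of $\ker(\Psi_q\to\Psi)$. This gives a free profinite group $\Phi$ of finite rank, with surjections $\Phi\to\Psi_q$ that all induce the same surjection $\pi\colon\Phi\to\Psi$.

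\medskip\noindent\emph{Step 4: Uniform nilpotence.}
The kernel of $\Psi_q\to\Psi$ is generated by the inertia groups above $q$, so it is the image of $\cN_q$. Let $X$ be the set of $x\in\Omega\subseteq\Psi$ such that $\pi^{-1}(x)$ maps into $E_q$ for almost all $q$. By (A), the preimage of $X$ in $\cG_{M_0}$ contains $X_0$. So $X$ has positive measure.

Lemma \ref{lem-patch}(ii) gives $x\in\Omega$, an open normal subgroup $\cH\leq\Psi$ of some index $j$, and a set $\cQ'$ containing almost all $q\in\cQ$, such that $\pi^{-1}(x\cH)$ maps into $E_q$ for all $q\in\cQ'$. Let $y_1,\dots,y_j$ be any coset representatives of $\pi^{-1}(\cH)$ in $\Phi$. By (B), the product $t(y_1)\cdots t(y_j)$ is nilpotent in the image of $A_\infty$ in $\prod_{q\in\cQ'}A_q$. This image is Noetherian by Lemma \ref{lem-patch}(i), so some power of its nilradical is zero. We obtain an integer $s\geq1$ with the following property.
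\begin{enumerate}
\item[(C)] Let $q\in\cQ'$. Let $q_1,\dots,q_J$ be primes not dividing $2M_0q$, with Frobenius elements that represent each element of $\Psi/\cH$ at least $s$ times. Then $T_{q_1}\cdots T_{q_J}g_q=0$.
\end{enumerate}

\medskip\noindent\emph{Step 5: The contradiction.}
Choose $J\geq sj$ such that $J+1$ is a power of $2$ and is congruent to $1$ modulo $h(-p_0)$. The Hilbert class field of $\Q(\sqrt{-p_0})$ is unramified outside $p_0\infty$. It is therefore linearly disjoint from the field cut out by $\Psi/\cH$. So we can choose distinct primes $q_0,q_1,\dots,q_J$, not dividing $6M_0p_0$, such that each is the norm of an ideal in $\fc$ and $q_1,\dots,q_J$ satisfy the Frobenius condition in (C). Put $Q=q_1\cdots q_J$.

We apply Proposition \ref{prop-ramified} to $\psi_{mq_0Q}$, which is $\epsilon$-integral by Proposition \ref{prop-primes}(ii). Take $M'=M_0q_0$, and let $\Sigma$ consist of the two square roots of $-p_0$ modulo $M'$ that lift $\mu_0$. In the group ring $\F_2[\Pic(-p_0)]$ we have $(\fc+\fc^{-1})^{J+1}=\fc+\fc^{-1}$. So by \eqref{eq-psi},
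$$\beta(p_0)=\sum_{e_0,\dots,e_J=\pm1}b_{p_0,\nu_0}\big(\fc^{1+e_0+\dots+e_J}\big)\equiv b_{p_0,\nu_0}(\fc^2)+b_{p_0,\nu_0}(1)\equiv1\pmod2.$$
We obtain $\Delta\equiv\epsilon\bmod8$, with $Q\mid\Delta$ and $\gcd(Q,\Delta/Q)=1$, for which $\beta(\Delta)$ is odd. Only two values of $\mu$ contribute to $\beta(\Delta)$. Both are $\mu_0$ modulo $M_0$, and they are negatives of each other modulo $q_0Q$. Hence, by \eqref{eq-psi},
$$\beta(\Delta)=b_{\Delta,\nu_0}(\fm'\fa)+b_{\Delta,\nu_0}(\fm'\bar\fa),$$
where $\fm'$ is the ideal of norm $m$ determined by $\mu_0$, and $\fa$ is an invertible ideal of norm $q_0Q$.

The ring class field of the odd discriminant $-\Delta$ is unramified at $2$, so it is linearly disjoint from $\Q(i)$. Thus a positive density of primes $q\equiv3\bmod4$ are norms of ideals in the class of $\fa$. We may therefore choose such a prime $q\nmid\Delta$ in $\cQ'$. By \eqref{eq-psi} and \eqref{eq-gq}, $a_\Delta(g_q)\equiv\beta(\Delta)\equiv1$. But
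$$a_\Delta(g_q)=a_{\Delta/Q}(T_{q_1}\cdots T_{q_J}g_q),$$
which is zero by (C). So $X_0$ is null, and Proposition \ref{prop-mod2} is proved. \qed

\section{The Determination of Modular Forms on $G$}\label{sec-quat}
\subsection{Preliminaries on the Fourier-Jacobi Expansion}
The equation $D_\ell\varphi=0$ in the definition of a quaternionic modular form fixes the infinitesimal character. So $M_\ell(1)$ is finite dimensional, by Harish-Chandra's theorem. We use the following results of McGlade and of Johnson-Leung, McGlade, Negrini, Pollack and Roy.

\begin{theorem}\label{thm-cited}
Let $\varphi\in M_\ell(1)$.
\begin{enumerate}
\item[(i)] For each $N\geq1$, the numbers $a(m,r,n)=\Lambda_\varphi[B(N,m,n,r)]$ are the Fourier coefficients of a form $F_N(\varphi)\in M_\ell(K(N))$.
\item[(ii)] If $\varphi\neq0$, then $F_N(\varphi)\neq0$ for some $N\geq1$.
\item[(iii)] There is a Siegel modular form $F^*(\varphi)\in M_\ell(K(1))$ whose coefficient at $[a,b,c]$ is $\overline{\Lambda_\varphi[B^*(a,b,c)]}$. It is cuspidal if $\varphi$ is.
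\end{enumerate}
\end{theorem}

Part (i) is \cite[Corollary 6.8]{McG} with $\alpha=2N$, together with the evaluation of the coefficients in the proof of \cite[Corollary 6.11]{McG}. The level there is the stabilizer in $\Spin_{3,3}(\Z)=\SL_4(\Z)$ of an alternating form of type $(1,N)$, which is $K(N)$. The coefficients there are the complex conjugates of ours. This is harmless, because $M_\ell(K(N))$ has a rational basis.

For cusp forms, (ii) follows from \cite[Theorem 1.1 and Corollary 5.7]{McG}, since every primitive cube is equivalent to some $B(N,m,n,r)$ \cite{Bha}. For other forms it follows from \cite[Proposition 8.1 and Lemma 8.7(ii)]{McG}. Part (iii) is \cite[Theorem 1.2]{JMNPR}.

\subsection{The Exceptional Subspace}
\begin{proof}[Proof of Theorem \ref{thm-exceptional}(i) and (ii)]
Let $\varphi\neq0$, and choose $N$ with $F_N(\varphi)\neq0$. Apply Lemma \ref{lem-taylor} to a non-zero Fourier-Jacobi coefficient of $F_N(\varphi)$ with $m$ fixed, and then to the resulting one with $n$ fixed. We find distinct primes $m,n\nmid6N$ and an integer $r$ with $\Lambda_\varphi[B(N,m,n,r)]\neq0$. The second matrix $B_2$ of this cube is primitive and has determinant $N'=mn$, which is admissible. Lemma \ref{lem-cube}, applied to the equivalent cube $[B_2,-B_1]$, shows that $F_{N'}(\varphi)\neq0$.

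Repeating the first step for $F_{N'}(\varphi)$, we find a prime $m'\nmid6N'$ for which its Fourier-Jacobi coefficient $\phi_{m'}$ is non-zero. The index $N'm'$ is admissible, and the coefficients of $\phi_{m'}$ of discriminant $-p$ are values of $\Lambda_\varphi$ on $\cB_p$. So (i) follows from Proposition \ref{prop-primes}(i).

For (ii), send $\varphi\in\cE_\ell$ to the first Fourier-Jacobi coefficient of $F_1(\varphi)$. Its coefficient of discriminant $-p$ is the constant value of $\Lambda_\varphi$ on $\cB_p$. So the map is injective, by (i). Finally, $J_{\ell,1}$ is zero for odd $\ell$, and is isomorphic to $M_{2\ell-2}(\SL_2(\Z))$ for even $\ell$ \cite{EZ}.
\end{proof}

\subsection{The Single Discriminant Theorem}
Say that $\varphi$ satisfies the \emph{Maass relations at $p$} if $\Lambda_\varphi[B]$ depends only on $T(B)$ for $B\in\cB_p$. By invariance, it then depends only on the $\SL_2(\Z)$-class of $T(B)$. Let $\cM_\ell\subseteq M_\ell(1)$ be the space of forms that satisfy these relations at every prime $p\equiv3\bmod4$.

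\begin{proposition}\label{prop-maass}
There is a set $\cP_\ell\subseteq\cP_\ell(1)$, of density one among the primes $p\equiv3\bmod4$, such that every $\varphi\in M_\ell(1)$ satisfying the Maass relations at one $p\in\cP_\ell$ lies in $\cM_\ell$.
\end{proposition}
\begin{proof}
For a prime $N>3$, let $Z_N$ be the space of $\varphi$ for which $F_N(\varphi)$ is flat at every prime of $\cP(N)$. Suppose $\varphi\notin\cM_\ell$. Then there are $B,B'$ in some $\cB_p$ with $T(B)=T(B')$ and $\Lambda_\varphi[B]\neq\Lambda_\varphi[B']$. The form $T(B)$ represents infinitely many primes $N\nmid6p$. For each of them, Lemma \ref{lem-cube} shows that $B$ and $B'$ are equivalent to cubes $B(N,m,n,r)$ and $B(N,m',n',r')$ with $r\equiv r'\bmod2N$. So $\varphi\notin Z_N$ for infinitely many $N$.

Put $\delta=\dim M_\ell(1)$. By choosing primes one at a time, each lowering the dimension of an intersection, we obtain pairwise disjoint sets $S_1,S_2,\dots$ of primes greater than $3$ with
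$$|S_i|\leq\delta,\qquad\bigcap_{N\in S_i}Z_N\subseteq\cM_\ell.$$
Let $\cP_\ell$ be the set of $p\in\cP_\ell(1)$ that lie in $\bigcap_{N\in S_i}\cP_\ell(N)$ for some $i$. The conditions $p\in\cP(N)$ are independent, and each has relative density $1/2$. By Theorem \ref{thm-para}, $\cP_\ell$ has relative lower density at least $1-(1-2^{-\delta})^I$ for every $I$. So it has density one.

Suppose that $\varphi$ satisfies the Maass relations at $p\in\cP_\ell$, and let $i$ be as above. In a fixed discriminant, the class of $T(B(N,m,n,r))=[N,-r,mn]$ depends only on $N$ and $r\bmod2N$. So $F_N(\varphi)$ is flat at $p$ for each $N\in S_i$. By Theorem \ref{thm-para}, $\varphi\in Z_N$ for each $N\in S_i$, and hence $\varphi\in\cM_\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $p\in\cP_\ell$, and suppose that $\Lambda_\varphi$ is constant on $\cB_p$. Then $\varphi\in\cM_\ell$ by Proposition \ref{prop-maass}. Also $F^*(\varphi)$ is flat at $p\in\cP_\ell(1)$, so by Theorem \ref{thm-para} it is flat at every prime $p'\equiv3\bmod4$. If $B\in\cB_{p'}$ and $T(B)=[a,-b,c]$, then
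\begin{equation}\label{eq-star}
\Lambda_\varphi[B]=\Lambda_\varphi[B^*(a,b,c)],
\end{equation}
because $\varphi\in\cM_\ell$. By flatness, the right side depends only on $p'$. So $\varphi\in\cE_\ell$. The statement for odd $\ell$ follows from Theorem \ref{thm-exceptional}(ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-number}]
Vanishing on one set $\cB_p$ imposes at most one linear condition on $\cE_\ell$, which gives the lower bound. By Theorem \ref{thm-exceptional}(i), the conditions with $p\in\cP_\ell$ have no common non-zero solution in $\cE_\ell$. So we may choose $\max(1,\dim\cE_\ell)$ primes in $\cP_\ell$ with the same property. A form whose coefficients vanish at these discriminants lies in $\cE_\ell$ by Theorem \ref{thm-main}, and is therefore zero.
\end{proof}

\section{The Quaternionic Saito-Kurokawa Subspace}\label{sec-maass}
Let $\ell\geq16$ be even, and let $F$ be a level one Siegel cusp form of genus $2$ and weight $\ell$, with coefficients $a_F$. By \cite[Theorem 4.1.1]{Pol2}, as stated in \cite[Theorem 7.4]{McG}, the lift $\theta^*(F)\in M_\ell(1)$ is cuspidal and satisfies
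\begin{equation}\label{eq-theta}
\Lambda_{\theta^*(F)}[B]=\overline{a_F(T(B))}
\end{equation}
for all positive definite cubes $B$ of squarefree discriminant.

\begin{proof}[Proof of Theorem \ref{thm-maass}]
By \eqref{eq-theta}, every lift satisfies the Maass relations at $p$. Conversely, let $\varphi$ be a cusp form satisfying them. Then $\varphi\in\cM_\ell$ by Proposition \ref{prop-maass}, so \eqref{eq-star} holds at every prime discriminant. Put $F=F^*(\varphi)$. Since $\ell$ is even, $a_F([a,b,c])=a_F([a,-b,c])$. By \eqref{eq-star} and \eqref{eq-theta}, the coefficients of $\varphi-\theta^*(F)$ vanish on every set $\cB_{p'}$. So $\varphi=\theta^*(F)$, by Theorem \ref{thm-exceptional}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-exceptional}(iii)]
Let $F$ be the Saito-Kurokawa lift of a cusp form $\phi\in J_{\ell,1}$. All its coefficients of discriminant $-p$ equal $c_\phi(p,0)$, so $\theta^*(F)\in\cE_\ell$ by \eqref{eq-theta}. Conversely, let $\varphi\in\cE_\ell$ be cuspidal, and take for $\phi$ the first Fourier-Jacobi coefficient of $F^*(\varphi)$. Then $\Lambda_\varphi$ and $\Lambda_{\theta^*(F)}$ both equal $\overline{c_\phi(p,0)}$ on each set $\cB_p$. So $\varphi=\theta^*(F)$, by Theorem \ref{thm-exceptional}(i).
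\end{proof}

\begin{remark}
For even $\ell\geq16$, the cusp forms in $\cE_\ell$ thus form a space of dimension $\dim S_{2\ell-2}(\SL_2(\Z))\geq2$. So for every $p$, some non-zero cusp form has vanishing coefficients on $\cB_p$. The space $\cE_\ell$ therefore cannot be removed from Theorem \ref{thm-main}.
\end{remark}

\end{document}
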